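\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Char}{\mathop{\rm Char}\nolimits}
\newcommand{\pr}[2]{\langle #1\cdot #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Fundamental principle in non-convex domains and characteristic hyperplanes
of systems of linear PDE.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V\subset\C P^{n-1}$ be a set of directions. Call a domain $\Omega\subset\C^n$ $V$-convex if $\Omega$ and its
nonempty sections by complex hyperplanes with conormal in $V$ are acyclic. We prove that this condition is necessary
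and sufficient for the existence and approximation theorems of Ehrenpreis, Malgrange and Palamodov to hold in $\Omega$
for all holomorphic systems with characteristic variety in $V$. The systems may be overdetermined, and only their
principal parts need have constant coefficients: the lower order coefficients are entire functions. We also find the
largest domain to which all solutions extend. In particular, the two theorems hold for all systems with constant
coefficients exactly in the $\C$-convex domains.
\end{abstract}

\section{Introduction.}\label{Introduction}

Holomorphic solutions of linear systems with constant coefficients have been studied with two transforms.
The Fourier-Laplace transform led Ehrenpreis \cite{E}, Malgrange \cite{Mal1} and Palamodov \cite{Pa} to the
fundamental principle. By this principle, in a convex domain every system is solvable under its compatibility
conditions, and exponential-polynomial solutions are dense among all solutions. The Radon-type transforms of
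Fantappi\`e \cite{F}, Leray \cite{L}, Martineau \cite{Mar}, Gindikin and Henkin \cite{GH} use complex hyperplanes
instead of exponentials, and are not tied to convexity. With them Henkin and Polyakov \cite{HP1} described the
solutions of a system without lower order terms, in the dual of a linearly concave domain, through the residual
$\bar\partial$-cohomology of the characteristic variety. In \cite{HP2} they recovered such a solution from its jets
at points corresponding to characteristic hyperplanes.

Here we show that the characteristic hyperplanes also decide whether the existence and approximation theorems hold
in a given domain. The answer is purely topological. It involves no convexity, boundedness or smoothness of the
domain, and no hypothesis on the singularities or multiplicities of the characteristic variety. It remains the same
when the lower order terms have variable coefficients.

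We need two definitions. Let $n\geq 2$ and $\pr{\zeta}{z}=\sum_{j=1}^n\zeta_jz_j$. We regard a direction
$\theta\in\C P^{n-1}$ as a nonzero linear form on $\C^n$, given up to a factor. A space is {\it acyclic} if it has
the homology of a point, with complex coefficients. For a set $V\subset\C P^{n-1}$ we call a domain
$\Omega\subset\C^n$ {\it $V$-convex} if $\Omega$ is acyclic and all the sections
$$\left\{z\in\Omega:\ \theta(z)=s\right\},\qquad \theta\in V,\ \ s\in\theta(\Omega),$$
are acyclic.

Next, let $\cO$ be the sheaf of holomorphic functions. Consider a complex
\begin{equation}\label{Complex}
\cO^{r_0}\stackrel{P_0}{\longrightarrow}\cO^{r_1}\stackrel{P_1}{\longrightarrow}\cdots
\stackrel{P_{N-1}}{\longrightarrow}\cO^{r_N}\longrightarrow 0,\qquad P_{q+1}P_q=0,
\end{equation}
of matrices of linear differential operators with entire coefficients. We call it {\it admissible} if there are
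integer weights $m_{q,j}\geq 0$ with the following properties.
\begin{itemize}
\item[(A1)] The entries have the form
$$(P_q)_{ij}=(p_q)_{ij}(\partial)+\sum_{|\alpha|<m_{q+1,i}-m_{q,j}}a_{q,i,j,\alpha}(z)\,\partial^{\alpha},$$
where $(p_q)_{ij}$ is zero or a homogeneous polynomial of degree $m_{q+1,i}-m_{q,j}$.
\item[(A2)] The transposes of the matrices $p_q$ form an exact sequence
$0\to\C[\zeta]^{r_N}\to\cdots\to\C[\zeta]^{r_1}\to\C[\zeta]^{r_0}$.
\end{itemize}
We denote by $\cS$ the sheaf of solutions of $P_0u=0$, give $\cS(\Omega)$ the topology of locally uniform
convergence, and put
$$\Char(P)=\left\{\theta\in\C P^{n-1}:\ p_0(\theta)\ \text{is not injective}\right\}.$$

Every scalar operator with a nonzero constant principal part and entire coefficients is an admissible complex with
$N=1$. More generally, let $P_0$ satisfy (A1) and be involutive, in the sense that every homogeneous relation between
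the rows of $p_0$ is the principal part of a relation between the rows of $P_0$. Then the usual lifting of a graded
free resolution continues $P_0$ to an admissible complex. A system with constant coefficients becomes involutive
after finitely many of its consequences (a Gr\"obner basis) are added, so all such systems are included.

\begin{theorem}\label{Main} For a set $V\subset\C P^{n-1}$ and a domain $\Omega\subset\C^n$ the following
conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is $V$-convex.
\item[(b)] For every admissible complex with $\Char(P)\subset V$ we have $H^q(\Omega,\cS)=0$ for $q\geq1$, and the
entire solutions are dense in $\cS(\Omega)$.
\item[(c)] The conclusion of (b) holds for the holomorphic de Rham complex and, for each $\theta\in V$, for the de
Rham complex along the hyperplanes $\theta(z)={\rm const}$.
\end{enumerate}
If these conditions hold and $\Omega$ is pseudoconvex, then the sections over $\Omega$ of every complex in (b) form
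an exact sequence in degrees $q\geq 1$. In particular, $P_0u=f$ has a holomorphic solution in $\Omega$ whenever
$f\in\cO(\Omega)^{r_1}$ and $P_1f=0$.
\end{theorem}

\begin{theorem}\label{Hull} Let \eqref{Complex} be admissible, let $V=\Char(P)$, and let $\Omega$ be $V$-convex.
Then every $u\in\cS(\Omega)$ extends to a solution on the open set
$$\widehat\Omega=\left\{z\in\C^n:\ \theta(z)\in\theta(\Omega)\ \text{for all}\ \theta\in V\right\}.$$
Conversely, if all $u\in\cS(\Omega)$ extend holomorphically to a domain $\Omega'\supset\Omega$, then
$\Omega'\subset\widehat\Omega$.
\end{theorem}

{\bf Remarks.}
\begin{itemize}
\item
For convex $\Omega$ and constant coefficients, (b) is contained in \cite{E,Mal1,Pa}. Explicit forms of the
fundamental principle on convex sets are given in \cite{BP,AW}. A representation by absolutely convergent integrals
of exponentials cannot be expected in other domains, since such integrals converge on convex sets. Its role is
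taken here by the exact sequence \eqref{MainSequence}, which describes the dual of $\cS(\Omega)$.
\item
The surjectivity of a single operator with constant coefficients in a $\C$-convex domain is known. It rests on the
work of Martineau and Znamenskii \cite{Zn} on the Fantappi\`e transform; see \cite[Chapter 4]{APS}. Systems without
lower order terms were treated by the Radon transform in \cite{He,HP1,HP2}. Topological hypotheses on the fibres of
an integral transform appear in \cite{GH,EPW,DS}. The implication (c)$\Rightarrow$(a) is elementary, in the spirit of
Suzuki's theorem \cite{Su} on $\partial u/\partial z_1=f$. The main new assertion is (a)$\Rightarrow$(b).
\item
The earlier existence theorems for variable coefficients that we know concern the Cauchy problem in $\C^n$ \cite{Pe},
non-characteristic boundary points \cite{BS}, or simple characteristics \cite{KT}. They do not cover a general
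operator $p(\partial)+\sum_{|\alpha|<\deg p}a_{\alpha}(z)\partial^{\alpha}$ even in a ball. For convex domains
Theorem~\ref{Hull} goes back to Kiselman \cite{Ki}, Zerner \cite{Ze}, and Bony and Schapira \cite{BS}.
\item
$V$-convexity is much weaker than convexity. For $\partial_1\partial_2+a\partial_1+b\partial_2+c$ it holds in every
product of simply connected plane domains, which is the setting of Vekua \cite{Ve}. For closed $V$, a smooth strongly
convex domain stays $V$-convex under any $C^1$-small deformation of its boundary supported away from the
characteristic points.
\item
Condition (a) is necessary for the class of systems in (b), but not always for one fixed system. For the empty
system, (b) says only that $\Omega$ is a pseudoconvex Runge domain. Also, our proof does not apply to coefficients
that are holomorphic only in $\Omega$.
\end{itemize}

We state two consequences. Recall that a domain is {\it $\C$-convex} if its nonempty sections by complex lines are
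connected and simply connected.

\begin{corollary}\label{CConvex} A domain $\Omega\subset\C^n$ is $\C$-convex if and only if it is pseudoconvex and
the following holds for every matrix $P(\partial)$ with constant coefficients:
\begin{enumerate}
\item[(i)] $Pu=f$ is solvable in holomorphic functions on $\Omega$, provided that $Rf=0$ for every row
$R(\partial)$ with $RP=0$;
\item[(ii)] exponential-polynomial solutions are dense among the solutions of $Pu=0$ in $\Omega$.
\end{enumerate}
In a $\C$-convex domain every admissible complex is exact in degrees $q\geq1$.
\end{corollary}

The second consequence is the Radon isomorphism of \cite{HP1}, in dual form and for cones, with a hypothesis on the
characteristic hyperplanes alone. For a domain $\Omega\ni 0$ we put
$$\Omega^*=\left\{\xi\in\C^n:\ \pr{\xi}{z}\neq1\ \text{for all}\ z\in\Omega\right\}.$$
This compact set is rationally convex, so it has a basis of Stein neighborhoods.

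\begin{corollary}\label{Radon} Let ${\cal I}\subset\C[\zeta]$ be a homogeneous ideal with zero set
$V\subset\C P^{n-1}$, and let $\Omega\ni0$ be $V$-convex. Then the transform
$$\varphi\mapsto u(z)=\left\langle\varphi,\frac{1}{1-\pr{\xi}{z}}\right\rangle$$
is an isomorphism of the dual of $H^0(\Omega^*,\cO/{\cal I}\cO)$ onto the space of holomorphic solutions in $\Omega$
of the system $p(\partial)u=0$, $p\in{\cal I}$.
\end{corollary}

The proof of Theorem~\ref{Main} has two parts. In Proposition~\ref{Sheaves} we write the analytic functionals on
$\C^n$, modulo those carried by a convex set, as the sections of a sheaf on the space of directions. Differential
operators act on these sheaves, and the topology of the hyperplane sections controls how they glue. In
Proposition~\ref{Exactness} we show that in each direction the lower order terms are a Volterra perturbation of the
principal part. Coordinates act here through the operators $(\partial/\partial\xi_0)^{-1}\partial/\partial\xi_j$ of
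\cite{HP2}, and the use of Volterra operators is borrowed from microlocal analysis \cite{SKK}. We use freely the
standard facts on proper base change and on cohomology of direct sums over compact spaces (see \cite{KS}).

\section{Analytic functionals on the space of directions.}\label{Directions}

For a nonempty convex open set $U\subset\C^n$ let $X(U)$ be the dual of $\cO(U)$, and let $X=X(\C^n)$. By the
P\'olya-Ehrenpreis-Martineau theorem \cite[Section 4.5]{Ho}, the Laplace transform
$\mu\mapsto\mu(e^{\pr{\zeta}{z}})$ identifies $X(U)$ with the space of entire functions $f$ such that
\begin{equation}\label{Growth}
|f(\zeta)|\leq C\exp\max_{z\in K}\mbox{Re}\,\pr{\zeta}{z}
\end{equation}
for some $C$ and some compact $K\subset U$. The transpose of $a(z)\partial^{\alpha}$ becomes
$\zeta^{\alpha}a(\partial/\partial\zeta)$.

Let $\sigma:Z\to\C^n$ be the blow-up of the point $\zeta=0$, and let $\pi:Z\to\C P^{n-1}$ be its projection. We
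define a sheaf $\cG(U)$ on $\C P^{n-1}$. Its sections over an open set $\omega$ are the holomorphic functions on
$\pi^{-1}(\omega)$ that satisfy an estimate \eqref{Growth} over a neighborhood of each point of $\omega$. Such a
function is a series $\sum_{k\geq0}f_k$ with $f_k$ homogeneous of degree $k$. We put
$$\cQ(U)=\cG(\C^n)/\cG(U).$$

To describe the stalks at $\theta$ we choose linear coordinates with $\theta(z)=z_1$, and write $\zeta=\tau(1,y)$,
$y=(y_2,\dots,y_n)$. For a simply connected domain $W\subset\C$ let $B(W)$ be the space of series
$f=\sum_{k\geq0} f_k(y)\tau^k$ whose Borel transform
$$\psi(y,s)=\sum_{k\geq0}k!\,f_k(y)\,s^{-k-1}$$
converges near $(0,\infty)$ and continues holomorphically to a neighborhood of $\{0\}\times(\C P^1\setminus W)$.
The last set is connected, so the germ of the continuation along it is unique. We put
$$Q(W)=B(\C)/B(W).$$

For a closed Jordan domain $L$ with smooth boundary let $A(L)$ be the Banach space of continuous functions on $L$
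that are holomorphic inside. For a polyradius $\rho$ let $Y(L,\rho)$ be the Banach space of series
$$f=\sum_{\alpha}y^{\alpha}\nu_{\alpha}(e^{s\tau}),\qquad \nu_{\alpha}\in A(L)',\qquad
\|f\|_{L,\rho}=\sum_{\alpha}\rho^{\alpha}\|\nu_{\alpha}\|<\infty.$$
The Borel transform of such a series is holomorphic for small $y$ and $s\notin L$. Conversely,
$f=(2\pi i)^{-1}\oint e^{s\tau}\psi\,ds$. Hence $B(W)$ is the union of the spaces $Y(L,\rho)$ with $L\subset W$. We
call a subset of $B(W)$ {\it bounded} if it is bounded in one of them.

If $W$ is convex, then by P\'olya's theorem $B(W)$ consists of the germs that satisfy
$|f(y,\tau)|\leq C\exp\max_{s\in L}\mbox{Re}\,(s\tau)$ for small $y$ and some compact $L\subset W$. Bounded sets are
those on which such an estimate holds uniformly. Since $|\pr{\zeta}{z}-\tau z_1|\leq|\tau||y||z|$, we obtain
\begin{equation}\label{Stalks}
\cG(U)_{\theta}=B(\theta(U)),\qquad \cQ(U)_{\theta}=Q(\theta(U)).
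\end{equation}

For a domain $\Omega$ we fix a countable, locally finite covering of bounded multiplicity by open balls
$U_i\subset\Omega$. Below, $I$ runs over the finite sets of indices with $U_I=\bigcap_{i\in I}U_i\neq\emptyset$,
and all \v{C}ech complexes are alternating. They therefore have finite length.

\begin{proposition}\label{Sheaves}
\begin{enumerate}
\item[(i)] $H^0(\C P^{n-1},\cQ(U))=X/X(U)$, and $H^k(\C P^{n-1},\cQ(U))=0$ for $k\geq1$.
\item[(ii)] The sheaves $\cQ(U)$ are right modules over the ring of differential operators with entire coefficients.
The maps $\cQ(U)\to\cQ(U')$ for $U\subset U'$ are homomorphisms, and on $X/X(U)$ the operators act by transposition.
\item[(iii)] If $\Omega$ is $\{\theta\}$-convex, then $W=\theta(\Omega)$ is simply connected, and the sequence
\begin{equation}\label{CechQ}
\cdots\to\bigoplus_{|I|=2}\cQ(U_I)_{\theta}\to\bigoplus_{|I|=1}\cQ(U_I)_{\theta}\to Q(W)\to0
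\end{equation}
is exact.
\end{enumerate}
\end{proposition}

All our estimates in a fixed direction come from one lemma. We put
$$Jf=\frac{f(y,\tau)-f(y,0)}{\tau},\qquad Sf=\frac{\partial f}{\partial\tau}.$$
On the ring $\C\{y\}$ of convergent series we use the norms
$\|\sum c_{\alpha}y^{\alpha}\|_{\rho}=\sum|c_{\alpha}|\rho^{\alpha}$. A linear operator on $\C\{y\}$, or a matrix of
such operators, is called {\it $\rho$-bounded} if it is bounded in the norms $\|\cdot\|_{t\rho}$, uniformly for
$1/2\leq t\leq1$. Multiplication by $y_j$ is an example. Such an operator acts on $f(y,\tau)$ for each fixed $\tau$.

\begin{lemma}\label{Words} Let $0$ be an interior point of $L$, and fix finitely many $\rho$-bounded operators. There
is a constant $C$ with the following property. Let $w$ be a product of $l$ factors, each of which is $J$, $S$, a
derivative $\partial/\partial y_j$, or one of the fixed operators. If $J$ occurs $i$ times and the derivatives
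$\partial/\partial y_j$ occur $k$ times in all, then
$$\|wf\|_{L,\rho/2}\leq C^l\,\frac{k!}{i!}\,\|f\|_{L,\rho}.$$
\end{lemma}

{\bf Proof.} Operators in $y$ commute with $J$ and $S$, so $w=w'\otimes w''$, where $w'$ acts on $y$ and $w''$ acts on
$A(L)'$.

The operators $S$ and $J$ are the transposes of $g\mapsto sg$ and $g\mapsto\int_0^sg(u)\,du$ on $A(L)$. Every point
of $L$ is joined to $0$ inside $L$ by a path whose length is at most a fixed number $\ell$. Integrating repeatedly
along this path we get $\|w''\|\leq C_1^l\,\ell^i/i!$.

For $t'<t$ we have $\|\partial g/\partial y_j\|_{t'\rho}\leq\rho_j^{-1}(t-t')^{-1}\|g\|_{t\rho}$. We divide $[1/2,1]$
into $k$ equal parts and use one part for each derivative. This bounds the norm of $w'$, from $\|\cdot\|_{\rho}$ to
$\|\cdot\|_{\rho/2}$, by $C_2^l\,k^k\leq(eC_2)^l\,k!$. A bounded operator between weighted $\ell^1$ spaces has the
same norm on series with coefficients in a Banach space, and the lemma follows.\qed\\

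{\bf Proof of Proposition~\ref{Sheaves}.}
(i) It suffices to show that $H^0(\cG(U))=X(U)$ and $H^k(\cG(U))=0$ for $k\geq1$, for every $U$ including $\C^n$. The
first equality follows from \eqref{Growth} and the compactness of $\C P^{n-1}$.

For the second we may assume that $0\in U$, because multiplication by $e^{\pr{\zeta}{b}}$ maps $\cG(U)$ onto
$\cG(U+b)$. Consider the map
\begin{equation}\label{Phi}
\Phi\Big(\sum f_k\Big)=\sum k!\,f_k.
\end{equation}
In our coordinates $\Phi f=\tau^{-1}\psi(y,1/\tau)$. So by \eqref{Stalks} the map $\Phi$ identifies $\cG(U)$ with the
direct image under $\pi$ of the restriction of $\cO$ to the compact set $\sigma^{-1}(U^*)$. The fibres of $\pi$ on
this set are compact subsets of complex lines, so they have bases of Stein neighborhoods. Also $\sigma_*\cO=\cO$ and
$R^k\sigma_*\cO=0$ for $k\geq1$. Proper base change for $\pi$ and for $\sigma$ gives
$$H^k(\C P^{n-1},\cG(U))=H^k(\sigma^{-1}(U^*),\cO)=H^k(U^*,\cO)=0,\qquad k\geq1.$$

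(ii) We let $\partial/\partial z_j$ act as multiplication by $\zeta_j$. The derivative $\partial/\partial\zeta_j$
creates a pole along $\sigma^{-1}(0)$, which comes from the term $f_0$ of degree zero. To remove it we fix $b\in U$
and put
$$D_j^bf=\frac{\partial f}{\partial\zeta_j}-e^{\pr{\zeta}{b}}\,\frac{\partial f_0}{\partial\zeta_j}.$$
Then $D_j^b=b_j+e^{\pr{\zeta}{b}}D_j^0e^{-\pr{\zeta}{b}}$ and $D^0_jf=\sum_{k\geq1}\partial f_k/\partial\zeta_j$. In
particular, $D_1^b,\dots,D_n^b$ commute. In the coordinates $(y,\tau)$
\begin{equation}\label{DChart}
D_1^0=S-J\sum_{j=2}^ny_j\frac{\partial}{\partial y_j},\qquad D_j^0=J\frac{\partial}{\partial y_j}\quad(j\geq2).
\end{equation}
Thus $(D^0)^{\beta}$ is a sum of at most $n^{|\beta|}$ products of length at most $3|\beta|$, each with $i=k$ in the
notation of Lemma~\ref{Words}. So for every bounded set ${\mathfrak B}\subset B(W)$ there are a constant $C$ and a
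bounded set ${\mathfrak B}'\subset B(W)$ with
\begin{equation}\label{Tame}
(D^b)^{\beta}{\mathfrak B}\subset C^{|\beta|}{\mathfrak B}'\quad\text{for all}\ \beta.
\end{equation}
For $b=0$ this holds for every simply connected $W\ni0$. By translation it holds for every $b\in U$ when
$W=\theta(U)$ or $W=\C$. Consequently, for an entire function $a=\sum a_{\beta}z^{\beta}$ the series
$a(D^b)=\sum a_{\beta}(D^b)^{\beta}$ defines an endomorphism of $\cG(\C^n)$ that preserves $\cG(U)$. The map
$a\mapsto a(D^b)$ is multiplicative.

For $b,c\in U$ a direct computation gives
$$(D_j^b-D_j^c)f=\big(e^{\pr{\zeta}{c}}-e^{\pr{\zeta}{b}}\big)\frac{\partial f_0}{\partial\zeta_j},\qquad
\big([D_j^b,\zeta_i]-\delta_{ij}\big)f=\zeta_i\,e^{\pr{\zeta}{b}}\frac{\partial f_0}{\partial\zeta_j}.$$
Both right-hand sides are holomorphic on the blow-up and satisfy \eqref{Growth} with $K=[b,c]$. So both operators take
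bounded subsets of $B(\C)$ to bounded subsets of $B(\theta(U))$. Now write each of the operators
$$(D^b)^{\beta}-(D^c)^{\beta},\qquad [(D^b)^{\beta},\zeta_i]-(\partial_iz^{\beta})(D^b)$$
as a telescoping sum of $|\beta|$ terms. Each term is one of the two operators above, preceded by a monomial in $D^c$
or $D^b$ and followed by a monomial in $D^b$. Apply \eqref{Tame} with $W=\C$ to the first monomial and with
$W=\theta(U)$ to the second. For a fixed $f\in B(\C)$ we find that the sum lies in $C^{|\beta|}$ times a fixed bounded
subset of $B(\theta(U))$. Summation over $\beta$ shows that on $\cQ(U)$ the operator $a(D)=a(D^b)$ does not depend on
$b\in U$, and that
\begin{equation}\label{Leibniz}
a(D)\zeta_i-\zeta_ia(D)=(\partial_ia)(D).
\end{equation}
Hence we have a right module. The independence of $b$ gives the compatibility with inclusions. For a global section
$f_0$ is constant, so $D^b_j=\partial/\partial\zeta_j$ on $X$.

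(iii) A loop in $W$ can be lifted to $\Omega$ piece by piece, and the pieces can be joined inside the connected fibres
of $\theta$. So $H_1(\Omega,\C)\to H_1(W,\C)$ is onto, and $W$ is simply connected.

Let $\cA$ be the restriction to $\{0\}\times\C P^1$ of the sheaf of holomorphic functions of $(y,s)$ that vanish for
$s=\infty$. All cohomology groups of $\cA$ vanish, as do those of $\cO(-1)$ on $\C P^1$. For a simply connected domain
$W'\subset\C$ let $\cA_{W'}$ be the restriction of $\cA$ to $W'$, extended by zero. Then
$H^k(\C P^1,\cA_{W'})=H^{k-1}(\C P^1\setminus W',\cA)$. The set $\{0\}\times(\C P^1\setminus W')$ has a basis of Stein
neighborhoods. So this group is $B(W')$ for $k=1$ and is zero otherwise, and the identification respects inclusions.

The sequence of sheaves
$$\cdots\to\bigoplus_{|I|=2}\cA_{\theta(U_I)}\to\bigoplus_{|I|=1}\cA_{\theta(U_I)}\to\cA_W\to0$$
is exact. Indeed, its stalk at $s\in W$ is the augmented chain complex, with coefficients in $\cA_s$, of the nerve of
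the covering of $\Omega\cap\{\theta(z)=s\}$ by the convex sets $U_i\cap\{\theta(z)=s\}$. This nerve has the homology of
the section, which is acyclic. The sequence is finite, and all its terms have cohomology only in degree one. Therefore
$$\cdots\to\bigoplus_{|I|=2}B(\theta(U_I))\to\bigoplus_{|I|=1}B(\theta(U_I))\to B(W)\to0$$
is exact. The same sequence with every $B(\cdot)$ replaced by $B(\C)$ is also exact, because $\Omega$ is acyclic. The
quotient of the second sequence by the first is \eqref{CechQ}.\qed\\

For every simply connected $W\ni0$ the operators $\zeta_j$ and $a(D^0)$ preserve $B(W)$. So $Q(W)$ is a quotient
module of $\cQ(U)_{\theta}$, where $U$ is a small ball around $0$. If $0\in\Omega$, then \eqref{CechQ} is a sequence of
modules for this structure. To see this, note that as a cokernel $Q(W)$ has a module structure for which all the maps
$\cQ(U_i)_{\theta}\to Q(W)$ are homomorphisms. Taking $U_i\ni0$ we see that the two structures agree.

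\section{Lower order terms as a Volterra perturbation.}\label{Volterra}

Fix an admissible complex. We denote by $d$ the transposed differential, which lowers the degree $q$ by one. It acts
on the spaces $X^{r_q}$ and $Q(W)^{r_q}$.

\begin{proposition}\label{Exactness}
\begin{enumerate}
\item[(i)] The complex $(X^{r_q},d)$ is exact in degrees $q\geq1$, and $dX^{r_1}$ is the annihilator of the entire
solutions of $P_0u=0$.
\item[(ii)] Let $\theta(z)=z_1$, and let $W\ni0$ be simply connected. The complex $(Q(W)^{r_q},d)$ is exact in degrees
$q\geq1$. If $\theta\notin\Char(P)$, then it is also exact in degree $0$.
\item[(iii)] If in (ii) $\theta\in\Char(P)$ and $s\notin W$, then some linear combination of derivatives of the
components of $u$ at the point $(s,0,\dots,0)$ defines an element of $X^{r_0}$ whose class does not lie in
$dQ(W)^{r_1}$.
\end{enumerate}
\end{proposition}

The proof uses two lemmas. The first is the Grauert-Hironaka division theorem in the form given by Malgrange
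\cite{Mal2}. We include the argument.

\begin{lemma}\label{Division} For a matrix $\varphi$ over $\C\{y\}$ there is a $\C$-linear map $\lambda$ with
$\varphi\lambda\varphi=\varphi$ that is $\rho$-bounded for arbitrarily small polyradii $\rho$. For finitely many
matrices the same polyradii may be used.
\end{lemma}

{\bf Proof.} Choose positive numbers $\kappa_j,\kappa_i'$ that are linearly independent over $\Q$. Give the monomial
$y^{\alpha}e_i$ of the target the weight $\pr{\kappa}{\alpha}+\kappa_i'$, and call the monomial of least weight in a
nonzero series its initial monomial. By Dickson's lemma there are finitely many elements $G_l=\varphi H_l$ whose initial
monomials $M_l$ generate the initial monomials of all elements of the image. We normalize the coefficient of $M_l$ in
$G_l$ to be $1$.

Put $\rho_j=\eta^{\kappa_j}$, and use the $\ell^1$ norm in which $y^{\alpha}e_i$ has length
$(t\rho)^{\alpha}\eta^{\kappa_i'}$. For small $\eta$ we have $\|G_l-M_l\|\leq\frac12\|M_l\|$ for all $l$ and all
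$t\in[1/2,1]$. Write each monomial that is divisible by some $M_l$ in one fixed way as $y^{\gamma}M_l$. Let $E$ be
the linear operator that replaces it by $y^{\gamma}G_l$ and fixes the other monomials. Then $\|E-1\|\leq1/2$, so $E$ is
invertible in each of our norms, and hence on germs.

Given $f$, write $E^{-1}f=\sum g_lM_l+g$, where $g_lM_l$ collects the monomials assigned to $M_l$ and $g$ collects the
others. Put $\lambda f=\sum g_lH_l$. Then $\lambda$ is $\rho$-bounded and $f=\varphi\lambda f+g$. If $f$ lies in the
image of $\varphi$, then so does $g$, which forces $g=0$. For several matrices, apply this to their direct sum and keep
the diagonal blocks of $\lambda$.\qed\\

Let $d^0$ be the differential of a finite complex of free $\C\{y\}$-modules that is exact in degrees $q\geq1$. Take
$\lambda$ from Lemma~\ref{Division} and replace it by $\lambda d^0\lambda$, so that also $\lambda d^0\lambda=\lambda$.
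Then $h=\lambda(1-\lambda d^0)$ raises the degree by one, is $\rho$-bounded for arbitrarily small $\rho$, and satisfies
\begin{equation}\label{Homotopy}
h^2=0,\qquad d^0h+hd^0=1\quad\text{in degrees}\ q\geq1.
\end{equation}
If $d^0$ maps onto the term of degree $0$, then the last identity holds for $q=0$ as well.

\begin{lemma}\label{Algebra} Let $(C_q,d)$ be a complex of vector spaces, and let $h$ raise the degree by one and
satisfy $h^2=0$. If $A=dh+hd$ is invertible on $C_q$, then the complex is exact at $C_q$, and $dA^{-1}hd=d$ on $C_q$.
\end{lemma}

{\bf Proof.} Write $x\in C_q$ as $x=Ax'=dhx'+v$ with $v=hdx'$. Then $hv=0$ and $dv=dx$, so $Av=hdx$. Hence
$x=dhx'+A^{-1}hdx$, which gives both assertions.\qed\\

{\bf Proof of Proposition~\ref{Exactness}.}
(i) Give $\zeta^{\alpha}e_j$ in degree $q$ the total degree $|\alpha|+m_{q,j}$, and write $f=\sum_{\nu\geq0}f^{(\nu)}$
accordingly. We have $d=d^0+d'$, where $d^0$ is multiplication by the transposed matrices $p_q$ and preserves the total
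degree. Apply Lemma~\ref{Division} in the variables $\zeta$, fix one polyradius $\rho$, and keep only the part of
$\lambda$ that preserves the total degree. By (A2) we obtain $h$ as in \eqref{Homotopy}, preserving the total degree
and bounded in the norm $\|\cdot\|_{\rho}$.

The space $X^{r_q}$ is the inductive limit, as $r\to\infty$, of the Banach spaces with the norms
$$|f|_r=\sum_{\nu\geq0}\nu!\,r^{-\nu}\|f^{(\nu)}\|_{\rho}.$$
By (A1) a term $a_{\beta}\zeta^{\alpha}\partial_{\zeta}^{\beta}$ of $d'$ lowers the total degree by a number $l$ with
$|\beta|+1\leq l\leq|\beta|+m$, where $m$ is the largest weight. Moreover,
$$\|\zeta^{\alpha}\partial_{\zeta}^{\beta}f^{(\nu)}\|_{\rho}\leq
C^{|\beta|+1}\frac{\nu!}{(\nu-|\beta|)!}\,\|f^{(\nu)}\|_{\rho}.$$
So, in the norm $|\cdot|_r$, this term maps total degree $\nu'+l$ to total degree $\nu'$ with norm at most
$|a_{\beta}|C^{|\beta|+1}r^l/(\nu'+1)$. The coefficients are entire. Hence $\Theta=d'h+hd'$ is a sum
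$\sum_{l\geq1}\Theta_l$, where $\Theta_l$ maps total degree $\nu'+l$ to $\nu'$ with norm at most $c_l/(\nu'+1)$, and
$c=\sum c_l<\infty$. In a product of $k$ such operators the successive values of $\nu'$ are distinct nonnegative
integers. Therefore $\Theta^k$ has norm at most $c^k/k!$.

Thus $A=dh+hd=1+\Theta$ has a continuous inverse on $X^{r_q}$ for $q\geq1$. By Lemma~\ref{Algebra} the complex is exact
in these degrees, and $dX^{r_1}$ is the kernel of the continuous operator $1-dA^{-1}h$. So $dX^{r_1}$ is closed. Since
$\cO(\C^n)$ is reflexive, $dX^{r_1}$ is the annihilator of the kernel of $P_0$.

(ii) The operator $J$ preserves $B(W)$ and $B(\C)$. We have $J\tau f=f$, and $\tau Jf-f=-f(y,0)\in B(W)$. So $\tau$ is
invertible on $Q(W)$, with inverse $J$. We change coordinates in $Q(W)^{r_q}$ by
\begin{equation}\label{Normalization}
f_j=\tau^{m-m_{q,j}}g_j.
\end{equation}
The principal part of $d$ becomes multiplication by the transposed matrices $p_q(1,y)$, which we again denote by $d^0$.
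A lower order term becomes
$$\tau^{m_{q,j}-m}\,\zeta^{\alpha}a(D)\,\tau^{m-m_{q+1,i}},\qquad |\alpha|<m_{q+1,i}-m_{q,j}.$$
We move the last factor to the left by \eqref{Leibniz}. This shows that $d=d^0+d'$ on $Q(W)$, where the entries of $d'$
are finite sums of operators
\begin{equation}\label{LowerOrder}
J^ky^{\gamma}\tilde a(D^0),\qquad k\geq1,\quad \tilde a\ \text{entire}.
\end{equation}

By (A2), localization at $\zeta_1$, and the flatness of $\C\{y\}$ over $\C[y]$, the complex $d^0$ over $\C\{y\}$ is
exact in degrees $q\geq1$. By Nakayama's lemma it is exact in degree $0$ when $\theta\notin\Char(P)$. Take $h$ as in
\eqref{Homotopy}. It acts on $B(W)$ and on $B(\C)$, and hence on $Q(W)$. In the degrees under consideration
$dh+hd=1+\Theta$, where $\Theta=d'h+hd'$.

Formula \eqref{LowerOrder} defines $\Theta$ already on $B(\C)^{r_q}$. By \eqref{DChart} each entry of $\Theta$ is a
series $\sum c_ww$ of products as in Lemma~\ref{Words}. In each of them $J$ occurs at least once more than the
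derivatives in $y$. Also $\sum|c_w|C^{l(w)}<\infty$ for every $C$, where $l(w)$ is the length of $w$. In a product
of $\nu$ such terms we have $i\geq k+\nu$, so that $k!/i!\leq1/\nu!$. Lemma~\ref{Words} gives
$$\|\Theta^{\nu}g\|_{L,\rho/2}\leq\frac{c^{\nu}}{\nu!}\,\|g\|_{L,\rho},\qquad c=c(L,\rho),$$
for every $L$ with $0$ in its interior and for arbitrarily small $\rho$. The series $\sum(-\Theta)^{\nu}$ therefore
inverts $1+\Theta$ both on $B(W)^{r_q}$ and on $B(\C)^{r_q}$. So $1+\Theta$ is invertible on $Q(W)^{r_q}$, and
Lemma~\ref{Algebra} applies.

(iii) Now the matrix $d^0(0):\C^{r_1}\to\C^{r_0}$ is not onto. Choose a linear form $\varepsilon$ that vanishes on its
range, and a vector ${\bf e}\in\C^{r_0}$ with $\varepsilon({\bf e})=1$. In degree $0$ replace $h$ by
$g\mapsto h\big(g-\varepsilon(g|_{y=0}){\bf e}\big)$. This does not change $hd^0$, so \eqref{Homotopy} and the proof of
(ii) remain valid, and now $h{\bf e}=0$.

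Let $g={\bf e}\,e^{s\tau}$. By \eqref{Normalization} it corresponds to the Laplace transform of the functional
$$u\mapsto\sum_j{\bf e}_j\,\partial_1^{\,m-m_{0,j}}u_j(s,0,\dots,0).$$
Suppose that $g\in dQ(W)^{r_1}$. Then $g=dA^{-1}hg=0$ in $Q(W)^{r_0}$ by Lemma~\ref{Algebra}, so $e^{s\tau}\in B(W)$.
This is impossible, because the Borel transform of $e^{s\tau}$ has a pole at the point $s$ of the connected set
$\C P^1\setminus W$.\qed

\section{Proofs of Theorems~\ref{Main} and \ref{Hull}.}\label{Proofs}

Admissibility and the module structures of Proposition~\ref{Sheaves} are compatible with affine changes of the
coordinates $z$. We may therefore assume that $0\in\Omega$.

We begin with the implication (a)$\Rightarrow$(b). Let $T^{\bullet}$ be the total complex of the double complex of
\v{C}ech cochains $\prod_I\cO(U_I)^{r_q}$. Its terms are Fr\'echet spaces, and $H^0(T^{\bullet})=\cS(\Omega)$. The sets
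$U_I$ are Stein, so $T^{\bullet}$ computes the hypercohomology of \eqref{Complex} on $\Omega$. The dual complex
$T_{\bullet}$ is the total complex of $\bigoplus_IX(U_I)^{r_q}$. Replacing each $X(U_I)$ by $X$, and by $X/X(U_I)$, we
get an exact sequence of complexes
\begin{equation}\label{ThreeComplexes}
0\to T_{\bullet}\to T_{\bullet}'\to T_{\bullet}''\to0.
\end{equation}

The nerve of the covering is acyclic, so $T_{\bullet}'$ has the homology of $(X^{r_q},d)$. By
Proposition~\ref{Exactness}(i),
$$H_k(T_{\bullet}')=0\quad(k\geq1),\qquad H_0(T_{\bullet}')=X^{r_0}/dX^{r_1}.$$

Let $\cT_{\bullet}$ be the total complex of the sheaves $\bigoplus_I\cQ(U_I)^{r_q}$. By
Proposition~\ref{Sheaves}(i),(ii) its terms have no higher cohomology on $\C P^{n-1}$, and its global sections form
$T_{\bullet}''$. We compute its stalks.

If $\theta\notin\Char(P)$, then for each $I$ the complex $(\cQ(U_I)_{\theta}^{r_q},d)$ is exact in all degrees. This is
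Proposition~\ref{Exactness}(ii), applied after moving a point of $U_I$ to the origin. So the stalk of $\cT_{\bullet}$ at
$\theta$ is exact, whatever the sections of $\Omega$ in this direction may be.

If $\theta\in\Char(P)$, then $\Omega$ is $\{\theta\}$-convex. By Proposition~\ref{Sheaves}(iii) the stalk has the
homology of $(Q(\theta(\Omega))^{r_q},d)$. By Proposition~\ref{Exactness}(ii) this homology vanishes in positive
degrees.

Thus $\cT_{\bullet}$ is a finite left resolution of a sheaf $\cH$, which is supported on $\Char(P)$ and has there the
stalks
$$\cH_{\theta}=Q(\theta(\Omega))^{r_0}\big/dQ(\theta(\Omega))^{r_1}.$$
It follows that $H_k(T_{\bullet}'')=H^{-k}(\C P^{n-1},\cH)$, and this is zero for $k\geq1$. The homology sequence of
\eqref{ThreeComplexes} now gives $H_k(T_{\bullet})=0$ for $k\geq1$, together with the exact sequence
\begin{equation}\label{MainSequence}
0\to H_0(T_{\bullet})\to X^{r_0}/dX^{r_1}\to H^0(\C P^{n-1},\cH)\to0.
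\end{equation}

The first map in \eqref{MainSequence} sends $(\mu_i)$ to $\sum\mu_i$. By its injectivity and
Proposition~\ref{Exactness}(i), the image of $T_1\to T_0$ is exactly the annihilator of the entire solutions. In
particular, it is weakly closed. The images of the other differentials of $T_{\bullet}$ are kernels, so they are weakly
closed too. By the closed range theorem all differentials of $T^{\bullet}$ have closed range, and $H_k(T_{\bullet})$ is
the dual of $H^k(T^{\bullet})$. Hence $H^k(T^{\bullet})=0$ for $k\geq1$. Moreover, a continuous functional on
$\cS(\Omega)$ that vanishes on the entire solutions is zero, so these solutions are dense.

If $\Omega$ is pseudoconvex, then the hypercohomology of \eqref{Complex} is the cohomology of its global sections. This
proves the last assertion of the theorem. Applied to balls, it shows that \eqref{Complex} is a resolution of $\cS$. So
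for every $V$-convex $\Omega$ we have $H^k(\Omega,\cS)=H^k(T^{\bullet})=0$ for $k\geq1$, and (b) is proved.

The complexes in (c) are Koszul complexes of constant vector fields. They are admissible, with characteristic varieties
$\emptyset$ and $\{\theta\}$, so (b) implies (c). Finally, (c) implies (a) by the cases $k=0$ and $k=1$ of the following
lemma.

\begin{lemma}\label{Fibres} Let $l:\C^n\to\C^k$ be a linear surjection, and let $\cS=l^{-1}\cO$. Suppose that
$H^q(\Omega,\cS)=0$ for $q\geq1$, and that the functions $g\circ l$ with $g$ entire are dense in $\cS(\Omega)$. Then
every nonempty fibre $F=\Omega\cap l^{-1}(c)$ is acyclic.
\end{lemma}

{\bf Proof.} The Koszul complex of $l_1-c_1,\dots,l_k-c_k$ is a finite left resolution of the constant sheaf on $F$ by
sums of copies of $\cS$. Hence $H^q(F,\C)=0$ for $q\geq1$, and every locally constant function on $F$ is the
restriction of an element of $\cS(\Omega)$. By density such a function is constant.\qed\\

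This completes the proof of Theorem~\ref{Main}.\\

{\bf Proof of Theorem~\ref{Hull}.}

The set $\widehat\Omega$ is open because $V$ is compact. Give the space of entire solutions the topology induced from
$\cS(\Omega)$. By the Hahn-Banach theorem and Proposition~\ref{Exactness}(i), a functional $f\in X^{r_0}$ is continuous
on this space if and only if its class comes from $H_0(T_{\bullet})$. By \eqref{MainSequence} this means that
\begin{equation}\label{Criterion}
\text{the class of}\ f\ \text{in}\ Q(\theta(\Omega))^{r_0}\ \text{lies in}\ dQ(\theta(\Omega))^{r_1}\
\text{for every}\ \theta\in V.
\end{equation}

Let $U\subset\widehat\Omega$ be a ball. Then $\theta(U)\subset\theta(\Omega)$ for $\theta\in V$, so every
$f\in X(U)^{r_0}$ has class zero in \eqref{Criterion}. Thus the restriction of entire solutions to $U$ is a weakly
continuous linear map on a metrizable locally convex space, and so it is continuous. Given $u\in\cS(\Omega)$, take
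entire solutions that converge to $u$ in $\Omega$. They converge locally uniformly in $\widehat\Omega$, and their limit
is the required extension.

Conversely, suppose that all solutions extend to $\Omega'$. By the open mapping theorem the restriction
$\cS(\Omega')\to\cS(\Omega)$ is a topological isomorphism. So every linear combination of derivatives at a point
$z\in\Omega'$ satisfies \eqref{Criterion}. Assume that $s=\theta(z)\notin\theta(\Omega)$ for some $\theta\in V$. Then
$s\neq0$, and we can choose linear coordinates in which $\theta$ is the first coordinate and $z=(s,0,\dots,0)$. This
contradicts Proposition~\ref{Exactness}(iii).\qed\\

{\bf Proof of Corollary~\ref{CConvex}.}

A $\C$-convex domain is pseudoconvex and homeomorphic to a ball \cite[Chapter 2]{APS}, and its nonempty hyperplane
sections are again $\C$-convex domains. So it is $\C P^{n-1}$-convex, and Theorem~\ref{Main} applies to every
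admissible complex.

For a matrix $P$ with constant coefficients let $M$ be the cokernel of its transpose over $\C[\zeta]$. The admissible
complex associated with $P$ comes from a free resolution of $M$. Its cohomology on $\cO(\Omega)$ is therefore
$\mbox{Ext}^q(M,\cO(\Omega))$, and the vanishing of $\mbox{Ext}^1$ is assertion (i). Assertion (ii) follows from
Theorem~\ref{Main} and the classical approximation theorem in $\C^n$ \cite{E,Pa}.

For the converse, apply (i) and (ii) to $\partial/\partial z_1$ in arbitrary linear coordinates. Since $\Omega$ is
pseudoconvex, the hypotheses of Lemma~\ref{Fibres} hold for $l(z)=(z_2,\dots,z_n)$. So every nonempty section of $\Omega$
by a line is acyclic, that is, connected and simply connected.\qed\\

{\bf Proof of Corollary~\ref{Radon}.}

A graded free resolution of $\C[\zeta]/{\cal I}$ gives an admissible complex with characteristic variety $V$. The space
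$G=H^0(\Omega^*,\cO/{\cal I}\cO)=\cO(\Omega^*)/{\cal I}\cO(\Omega^*)$ is the dual of a Fr\'echet-Schwartz space $G'$.
For $p$ homogeneous of degree $k$ we have
$$p(\partial_z)(1-\pr{\xi}{z})^{-1}=k!\,p(\xi)(1-\pr{\xi}{z})^{-k-1},$$
so the transform maps $G'$ continuously into $\cS(\Omega)$. It suffices to prove that its transpose
$F:\cS(\Omega)'\to G$ is bijective.

The map $\Phi$ of \eqref{Phi} is a bijection of $X$ onto the ring $\cO_0$ of germs at $\xi=0$, and it takes
${\cal I}X$ onto ${\cal I}\cO_0$. It sends the Laplace transform of a functional $\mu$ to
$\mu\big((1-\pr{\xi}{z})^{-1}\big)$. So the composition
$$\cS(\Omega)'\stackrel{F}{\longrightarrow}G\longrightarrow\cO_0/{\cal I}\cO_0\cong X/{\cal I}X$$
is the first map in \eqref{MainSequence}, and $F$ is injective. If $g\in\cO(\Omega^*)$, then the germ of $\Phi^{-1}g$ at
any $\theta\in V$ has the Borel transform $s^{-1}g(1/s,y/s)$, so it lies in $B(\theta(\Omega))$. By \eqref{MainSequence}
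there is $\mu\in\cS(\Omega)'$ such that $g-F\mu$ vanishes in $\cO_0/{\cal I}\cO_0$.

It remains to check that $G\to\cO_0/{\cal I}\cO_0$ is injective. Let $g\in\cO(\Omega^*)$ have its germ at $0$ in
${\cal I}\cO_0$, and let $\theta\in V$. In the coordinates $\xi=\tau(1,y)$, $\tau\neq0$, the ideal is generated by
functions of $y$ alone. By Krull's intersection theorem, the germ of $g$ at $(y,\tau)=(0,\tau_0)$ lies in the ideal if
and only if certain fixed linear combinations of the derivatives $\partial_y^{\alpha}g|_{y=0}$ vanish for $\tau$ near
$\tau_0$. These functions of $\tau$ vanish near $\tau=0$. The intersection of $\Omega^*$ with the line $y=0$ is
homeomorphic to $\C P^1\setminus\theta(\Omega)$, so it is connected, and the functions vanish near all of it. Since
$\cO/{\cal I}\cO$ is supported on the origin and the lines $\theta\in V$, the class of $g$ in $G$ is zero.\qed

\end{document}
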